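\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=3cm, right=3cm, top=3cm, bottom=3.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\res}{\,\llcorner\,}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The sharp lower bound for the vector Allen-Cahn energy with general potentials in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the vector Allen-Cahn energy is bounded below by its $\Gamma$-limit, the weighted perimeter of partitions, up to an error of the optimal order $\eps$. The bound holds for every map and in every dimension, with Dirichlet data that may jump between the wells. The surface tensions need not satisfy strict triangle inequalities, and the wells may be degenerate or have positive dimension. In particular all coercive polynomial multi-well potentials are covered. For finitely many nondegenerate wells we also obtain an algebraic rate of convergence of the minimal energy, and pointwise estimates for minimizers. We use neither symmetry nor information on the shape of minimal partitions.
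\end{abstract}

\section{Introduction}

This paper is about the energy
\begin{equation}
J_\Omega^\eps(u)=\int_\Omega\Big(\frac{\eps}{2}|\nabla u|^2+\frac1\eps W(u)\Big)dx,\qquad u:\Omega\subset\R^n\to\R^m,
\label{energy}
\end{equation}
where $W\geq0$ vanishes at points $A=\{a_1,\ldots,a_N\}$ that represent the phases. Set
\[
d(p,q)=\inf\Big\{\int_0^1\sqrt{2W(\zeta)}\,|\zeta'|\,ds:\ \zeta(0)=p,\ \zeta(1)=q\Big\},\qquad \sigma_{ij}=d(a_i,a_j).
\]
A \emph{partition} is a map $P\in BV(\Omega;A)$. If $J_P$ is its jump set and $g:\partial\Omega\to A$ is a boundary datum, its weighted perimeter is
\begin{equation}
E(P)=\int_{J_P}d(P^+,P^-)\,d\Ha^{n-1}+\int_{\partial\Omega}d(P,g)\,d\Ha^{n-1}.
\label{perimeter}
\end{equation}
Baldo \cite{B} identified the weighted perimeter as the $\Gamma$-limit of \eqref{energy}; for Dirichlet conditions see \cite{Ga}. These results give no rate.

For $m=1$ the coarea formula extracts from any $u$ a partition whose weighted perimeter is at most $J^\eps_\Omega(u)$, and terms of second order have been computed in several situations \cite{LeM,FKL}. For systems with three or more phases this fails, because a diffuse junction can be cheaper than the sharp one (see \S\ref{sec-opt}). The question is how much cheaper a diffuse configuration can be.

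Alikakos and Fusco \cite{AF} singled out the missing rate as the main obstacle to the study of minimizers without symmetry. They showed on examples that a lower bound which nearly matches the upper bound leads to pointwise estimates. Their argument integrates along one-dimensional sections, and they expected genuinely higher dimensional configurations to be much harder. Quantitative lower bounds have since been central in the construction of the triple junction (Alikakos and Geng \cite{AG}, Sandier and Sternberg \cite{SS}), in Fusco's study of diffuse networks \cite{Fu}, and in the recent construction of a four-junction \cite{AFG}, where the error is $\mathrm{O}(\eps^{1/3})$. All these works are set in the plane and rely on the geometry of the interface.

We prove a lower bound with error $\mathrm{O}(\eps)$ that does not depend on this geometry. Our hypotheses are the following.

\begin{description}
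\item[h$_1$] $W:\R^m\to[0,\infty)$ is continuous and vanishes on $A$, with $N\geq2$ and $\sigma_{ij}>0$ for $i\neq j$. There are $c_0>0$ and $\gamma\in[1,2)$ such that
\[
W(p)\geq c_0\min\{1,d(p,A)\}^\gamma,\qquad p\in\R^m.
\]
\item[h$_2$] $\Omega\subset\R^n$, $n\geq2$, is open, bounded and smooth. The datum $g:\partial\Omega\to A$ is locally constant outside a finite, possibly empty, union $\Gamma=\bigcup_j\Gamma_j$. Each $\Gamma_j$ is a compact subset of a smooth closed $(n-2)$-dimensional submanifold $\Sigma_j$ of $\partial\Omega$. If $n=2$, the $\Gamma_j=\Sigma_j$ are distinct points. If $n\geq3$,
\[
\int_{\Gamma_i}\int_{\Gamma_j}|y-y'|^{2-n}\,d\Ha^{n-2}(y)\,d\Ha^{n-2}(y')<\infty,\qquad i\neq j.
\]
\end{description}

Condition $\mathbf h_1$ allows nondegenerate wells, wells of any finite order, manifolds of wells, and all coercive real analytic multi-well potentials (Lemma \ref{lem-W}). Condition $\mathbf h_2$ allows $\Gamma$ to have corners and to branch, as the tetrahedral pattern on a sphere does. We write $P_u(x)$ for the point of $A$ closest to $u(x)$ in the distance $d$, taking the least index in case of a tie.

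\begin{theorem}[The Lower Bound]
\label{main}
Assume $\mathbf h_1$, $\mathbf h_2$ and let $\Lambda\geq0$. There is a constant $C$ such that, for every $\eps\in(0,1]$ and every $u\in H^1(\Omega;\R^m)$, there is a partition $P$ with
\begin{equation}
\begin{split}
E(P)+\Lambda|\{P\neq P_u\}|+\frac1{8\eps}\int_\Omega&\Big(\eps|\nabla u|-\sqrt{2W(u)}\Big)^2dx\\
&\leq J^\eps_\Omega(u)+\int_{\partial\Omega}d(u,g)\,d\Ha^{n-1}+C\eps.
\end{split}
\label{LB}
\end{equation}
The constant depends only on $\Omega$, $\Gamma$, $\Lambda$, $(\sigma_{ij})$, $c_0$ and $\gamma$. In particular, if $\int_{\partial\Omega}d(g_\eps,g)\,d\Ha^{n-1}\leq K\eps$, then
\begin{equation}
J^\eps_\Omega(u)\geq\min E-(C+K)\eps\qquad\text{whenever }u=g_\eps\text{ on }\partial\Omega.
\label{LB-min}
\end{equation}
\end{theorem}

The order $\eps$ cannot be improved (\S\ref{sec-opt}). The map $u$ is arbitrary, and the term with $\Lambda$ keeps $P$ close to it, so \eqref{LB} also applies to local minimizers and to energies with bulk forcing. The third term in \eqref{LB} measures the failure of equipartition. In the setting of \cite{AFG}, \eqref{LB-min} replaces $\eps^{1/3}$ by $\eps$ and matches the upper bound proved there.

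We stress that the equality $\sigma_{ij}=\sigma_{ik}+\sigma_{kj}$ is allowed. In that case a connecting orbit from $a_i$ to $a_j$ need not exist, and an interface may split into sheets that touch each other. To our knowledge, no rate was known for general boundary patterns in dimension $n\geq3$, even with three nondegenerate wells and equal surface tensions.

For the structure of minimizers we adopt the usual hypotheses.

\begin{description}
\item[h$_3$] $W\in C^2$ is nonnegative, $\{W=0\}=A$ with $N\geq2$, each $W_{uu}(a_i)$ is positive definite, and $W_u(u)\cdot u>0$ for $|u|>M$. The data $g_\eps:\partial\Omega\to\R^m$ satisfy $|g_\eps|\leq M$, $\mathrm{Lip}\,g_\eps\leq K/\eps$, and $g_\eps=g$ at distance at least $K\eps$ from $\Gamma$.
\end{description}

Let $\mathcal M$ be the set of minimizers of $E$ and put
\[
\omega(s)=\sup\Big\{\inf_{P_0\in\mathcal M}|\{P\neq P_0\}|:\ E(P)\leq\min E+s\Big\}.
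\]
By compactness $\omega(s)\to0$ as $s\to0$.

\begin{theorem}
\label{structure}
Assume $\mathbf h_2$, $\mathbf h_3$. There are positive constants $C,k,\eps_0$ such that the following holds for $\eps\leq\eps_0$ and every minimizer $u_\eps$ of $J^\eps_\Omega$ with $u_\eps=g_\eps$ on $\partial\Omega$. First,
\begin{equation}
\min E-C\eps\leq J^\eps_\Omega(u_\eps)\leq\min E+C(\eps|\ln\eps|)^{\frac14}.
\label{rate}
\end{equation}
Second, set $\delta_\eps=\eps+(J^\eps_\Omega(u_\eps)-\min E)^+$ and $\kappa_\eps=\delta_\eps+\omega(C\delta_\eps)$. There is $P_0\in\mathcal M$ such that
\begin{equation}
|u_\eps(x)-P_0(x)|\leq Ce^{-\frac k\eps\left(\dist(x,J_{P_0}\cup\partial\Omega)-C\kappa_\eps^{1/n}\right)^+},\qquad\text{a.e. }x\in\Omega.
\label{pointwise}
\end{equation}
\end{theorem}

We do not claim that the exponent $\frac14$ in \eqref{rate} is optimal. In concrete examples a direct construction often gives $\delta_\eps=\mathrm O(\eps)$. If moreover $\omega(s)\leq C\sqrt s$, the layer in \eqref{pointwise} has width $\eps^{1/(2n)}$. For $n=2$ this is the width $\eps^{1/4}$ found in \cite{AF} for the internal layer.

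We now describe the proof of Theorem \ref{main}. Modica's inequality \cite{Mo} is false for systems (see \cite[\S3.3]{AFS}), and its absence is the basic difficulty of the vector theory \cite{Be}. We avoid it by passing to a \emph{smaller} functional, of linear growth, whose stress tensor is nonnegative by construction. We then show that the discrepancy of its minimizers is bounded in $L^2$, uniformly with respect to the potential. The discrepancy also controls the derivative of the minimal energy with respect to the strength of the potential. We can therefore raise the potential to $+\infty$ away from the wells at a total cost $\mathrm O(\eps)$. What remains of the transition layers are their tails near the wells, and these are removed by a doubling argument.

Several ingredients have precedents. The functions $d(\cdot,a_i)$ and the supremum of their variations come from \cite{B}. The stress tensor of the system is discussed in \cite{AFS}, and Step 1 of Lemma \ref{quadratic} is a Gaussian form of Allard's monotonicity formula \cite{All}. That lemma is a quadratic estimate in the spirit of compensated compactness \cite{Ta}. For $n=2$ it is essentially Serre's inequality for positive tensors with bounded divergence \cite{Se}. Differentiating a minimal value with respect to a parameter is familiar from Struwe's work \cite{St}.

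The paper is organized as follows. In \S2 we prove the basic lemmas. In \S3 we prove Theorem \ref{main} and show that it is sharp. In \S4 we derive the upper bound and the pointwise estimates. For standard facts on $BV$ functions we refer to \cite{AFP}.

\section{Basic Lemmas}

\begin{lemma}
\label{lem-W}
Let $W\geq0$ be continuous, with $\liminf_{|p|\to\infty}W(p)>0$, and let $Z=\{W=0\}$ have at least two connected components. Suppose that one of the following holds:
\begin{enumerate}
\item $Z$ is a finite union of disjoint compact connected $C^1$ submanifolds (points are allowed), and near $Z$ the function $W$ is comparable to $\dist(\cdot,Z)^q$ for some $q\geq2$;
\item $W$ is real analytic.
\end{enumerate}
Then $\mathbf h_1$ holds, with $A$ consisting of one point of each component of $Z$.
\end{lemma}

\begin{proof}
In both cases $Z$ has finitely many components, and each is connected by rectifiable arcs. Hence $d(\cdot,A)=d(\cdot,Z)$. Distinct components are at positive distance, and it suffices to check the inequality near $Z$.

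In the first case a segment gives $d(p,Z)\leq C\dist(p,Z)^{1+q/2}$, so we can take $\gamma=2q/(q+2)$. In the second case the inequality of \L ojasiewicz \cite{Lo} gives $|W_u|\geq cW^\theta$ near $Z$, for some $\theta\in[\frac12,1)$. The orbit of $-W_u$ through $p$ then converges to $Z$ and has length at most $CW(p)^{1-\theta}$. Since $W$ decreases along it, $d(p,Z)\leq CW(p)^{3/2-\theta}$, and we can take $\gamma=(\frac32-\theta)^{-1}$.
\end{proof}

\subsection{A quadratic estimate}

Let $H_t(z)=(4\pi t)^{-n/2}e^{-|z|^2/4t}$, and for a measure $\mu$ set $\mu_t=H_t*\mu$. We use repeatedly that
\begin{equation}
(1+|z|/\sqrt t)^kH_t(z)\leq C_kH_{2t}(z),\qquad|\nabla^k\mu_t|\leq C_kt^{-k/2}|\mu|_{2t}.
\label{heat}
\end{equation}
For $y\in\Sigma_j$, let $S_j(y)$ be the orthogonal projection onto the tangent space of $\Sigma_j$, and let $\Pi_j=I-S_j$, which has rank two. Integrals over $\Sigma_j$ and $\Gamma_j$ are taken with respect to $\Ha^{n-2}$. Matrices carry the Frobenius norm.

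\begin{lemma}
\label{quadratic}
Let $e$ be a nonnegative measure on $\R^n$ with $e(\R^n)\leq K$. Let $B$ be a measure with values in the nonnegative symmetric matrices, such that $\xi:=e-\tr B\geq0$. Suppose that
\begin{equation}
\nabla e-\dv B=f=f^0+\sum_{j\geq1}f^j,
\label{balance}
\end{equation}
where $|f^0|\leq K(e+\Ha^{n-1}\res\partial\Omega)$ and $f^j=b^j\Ha^{n-2}\res\Gamma_j$, with $|b^j|\leq K$ and $S_jb^j=0$. Then
\[
Q(t):=\int_{\R^n}\big(e_t^2-|B_t|^2\big)dx\leq C(K,\Omega,\Gamma),\qquad 0<t\leq1.
\]
\end{lemma}

\begin{proof}
We call a function of $t$ \emph{negligible} if its $L^1(0,T)$ norm is bounded in terms of $T,K,\Omega,\Gamma$ for every $T$. For a function of $(x,t)$ the bound must be uniform in $x$. We write $z=x-y$ and extend $b^j$ by zero to $\Sigma_j$.

1. \emph{Monotonicity.} Define
\[
D(x,t)=\xi_t(x)+\frac1{2t}\int H_t(z)\,z\cdot dB(y)z\geq0.
\]
Since $\partial_i\partial_kH_t=(\frac{z_iz_k}{4t^2}-\frac{\delta_{ik}}{2t})H_t$, we have $\dv\dv B_t=(D-e_t)/2t$. From $\partial_te_t=\Delta e_t$ and \eqref{balance} it follows that
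\begin{equation}
2t\,\partial_te_t+e_t=D+2t\dv f_t,\qquad\text{that is,}\qquad\partial_t(\sqrt t\,e_t)=\frac D{2\sqrt t}+\sqrt t\dv f_t.
\label{mono}
\end{equation}
For $j\geq0$ set
\[
\beta^j(x,t)=t^{-1/2}\int H_t(z)(1+|z|/\sqrt t)\,|z\cdot df^j(y)|,
\]
so that $\sqrt t|\dv f_t|\leq\sum_j\beta^j$. By \eqref{heat}, $\beta^0\leq C|f^0|_{2t}\leq C(e_{2t}+t^{-1/2})$.

Let $j\geq1$ and $\rho=\dist(x,\Sigma_j)$. Since $b^j$ is normal to $\Sigma_j$, we have $|z\cdot b^j(y)|\leq C(\rho+|z|^2)$. Also $(\Ha^{n-2}\res\Sigma_j)_t(x)\leq Ct^{-1}e^{-\rho^2/8t}$. Therefore
\[
\beta^j\leq C(\rho\,t^{-3/2}+t^{-1/2})e^{-\rho^2/16t},
\]
which is negligible.

Let $\Theta(s)=\sup_{t\geq s}\sqrt t\,e_t(x)$. Integrating \eqref{mono} up to a time $t_0\leq1$, and using the mass bound for $t\geq t_0$, we get $\Theta(s)\leq C(t_0)+C\sqrt{t_0}\,\Theta(s)$. We fix $t_0$ small and absorb the last term. Returning to \eqref{mono}, we conclude that
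\begin{equation}
e_t\leq Ct^{-1/2},\qquad\text{and}\quad t^{-1/2}D,\ |f^0|_t,\ \beta^j\quad\text{are negligible}.
\label{step1}
\end{equation}

2. We claim that
\begin{equation}
\Big|\int_s^2\dv B_t(x)\,dt\Big|\leq C,\qquad x\in\R^n,\ 0<s\leq2.
\label{riesz}
\end{equation}
We have $\dv B_t=-\frac1{2t}\int H_t(z)\,dB(y)z$. Differentiating the definition of $D$ and using \eqref{heat}, we find
\[
\nabla D=-2\dv B_t+\mathrm O\big(t^{-1/2}D(x,2t)\big).
\]
The gradient of $2t\,\partial_te_t+e_t$ equals $2\partial_t(t\nabla e_t)-\dv B_t-f_t$. Hence the gradient of \eqref{mono} reads
\[
\dv B_t=-2\partial_t(t\nabla e_t)+(f_t+2t\nabla\dv f_t)+\mathrm O\big(t^{-1/2}D(x,2t)\big).
\]
The term in the middle equals $\frac1{2t}\int H_t(z)\,z\,(z\cdot df(y))$, which is bounded by $\sum_j\beta^j$. Moreover $t|\nabla e_t|\leq C\sqrt t\,e_{2t}\leq C$. So \eqref{riesz} follows from \eqref{step1}.

3. Let $R_{ikl}=\partial_iB_{kl}-\partial_kB_{il}$. With norms and scalar products in $L^2(\R^n)$, an integration by parts gives $\|\nabla B_t\|^2=\|\dv B_t\|^2+\frac12\|R_t\|^2$. Therefore
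\begin{equation}
-\tfrac12Q'(t)=\|\nabla e_t\|^2-\|\nabla B_t\|^2=2\langle\dv B_t,f_t\rangle+\|f_t\|^2-\tfrac12\|R_t\|^2.
\label{Qprime}
\end{equation}
We have $\langle\dv B_t,f_t\rangle=\int\dv B_{2t}\cdot df$. By \eqref{riesz}, the integral of this term over $(s,1)$ is bounded. Also $Q(1)\leq C$. It remains to prove that
\begin{equation}
\|f_t\|^2-\tfrac12\|R_t\|^2\quad\text{is bounded above by a negligible function.}
\label{goal}
\end{equation}
We write $\approx$ for equality up to a negligible function. For $i\neq j$, and for $i=j=0$, the product $\langle|f^i|_t,|f^j|_t\rangle$ is negligible. This follows from \eqref{step1} if one index is $0$, and from $\mathbf h_2$ otherwise. If $\Gamma=\emptyset$, this proves \eqref{goal}. In general $\|f^j_t\|^2$ may be of order $1/t$ for $j\geq1$, and we cancel it with the term $R_t$.

4. For $j\geq1$ define the tensor valued measures
\[
Y^j_{ikl}=\big(b^j_i(\Pi_j)_{kl}-b^j_k(\Pi_j)_{il}\big)\Ha^{n-2}\res\Sigma_j,\qquad Y=\sum_jY^j.
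\]
The projection $\Pi_j$ is Lipschitz, has rank two and fixes $b^j$. So one half of the scalar product of the densities of $Y^j$ at $y$ and $y'$ equals $b^j(y)\cdot b^j(y')+\mathrm O(|y-y'|)$. Integrating against $H_{2t}(y-y')$ gives $\frac12\|Y^j_t\|^2=\|f_t^j\|^2+\mathrm O(t^{-1/2})$. Hence
\begin{equation}
\tfrac12\|Y_t\|^2\approx\sum_{j\geq1}\|f^j_t\|^2\approx\sum_{j\geq1}\langle f_t,f^j_t\rangle\approx\|f_t\|^2.
\label{Ynorm}
\end{equation}
Fix $j$, and drop it from $\Sigma_j,S_j,b^j$. We sum over repeated indices. Using $\Pi=I-S$ and $\nabla\tr B-\dv B=f-\nabla\xi$, we compute
\begin{equation}
\tfrac12\langle R_t,Y^j_t\rangle=\langle f_t,f^j_t\rangle-\int_\Sigma b\cdot\nabla\xi_{2t}-\int_\Sigma b_iS_{kl}\,\partial_i(B_{2t})_{kl}+\int_\Sigma b\cdot V,
\label{RY}
\end{equation}
where $V_i=S_{kl}\,\partial_k(B_{2t})_{il}$. We show below that the three integrals over $\Sigma$ are negligible. Then \eqref{Ynorm} gives
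\[
\tfrac12\|R_t\|^2\geq\langle R_t,Y_t\rangle-\tfrac12\|Y_t\|^2\approx\|f_t\|^2,
\]
which is \eqref{goal}.

5. The first integral is negligible because $|\nabla\xi_{2t}|\leq Ct^{-1/2}D(\cdot,4t)$. If $n=2$, then $S=0$ and we are done. Let $n\geq3$, and for $x\in\Sigma$ set
\[
\tau(x,t)=S(x):B_t(x)\geq0,\qquad\alpha(t)=\sqrt t\int_\Sigma\tau(x,4t).
\]
We claim that $\alpha(t)/t$ is negligible. It suffices to consider small $t$. If $L$ is a nonnegative symmetric matrix, then
\[
t\,S(x):L\leq C\mathop{\mathrm{avg}}_{x'}\,(x'-x)\cdot L(x'-x)+Ct^2\tr L,
\]
where the average is over the points $x'\in\Sigma$ with $|x'-x|<\sqrt t$. We apply this with $L=H_t(x-y)\,dB(y)$, write $x'-x=(x'-y)-(x-y)$, and use $H_t(x-y)\leq CH_{2t}(x'-y)$. After integration over $x\in\Sigma$ we obtain
\[
\int_\Sigma\tau(x,t)\leq C\int_\Sigma D(x,2t)+C\sqrt t .
\]
The claim follows from \eqref{step1}.

The measure $S(x):B$ is nonnegative for each fixed $x$. So \eqref{heat} bounds the second integral in \eqref{RY} by $C\alpha(t)/t$, which is negligible.

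6. It remains to treat $\int_\Sigma b\cdot V$. In this step norms are taken in $L^2(\Sigma)$. Let $U^i$ be the tangent vector field obtained by applying $S$ to the $i$-th row of $B_{2t}$. Then
\[
V_i=\dv_\Sigma U^i+\mathrm O(e_{2t})=\dv_\Sigma U^i+\mathrm O(t^{-1/2}).
\]
For a nonnegative symmetric matrix $L$ we have $|LS|^2\leq(\tr L)(S:L)$. With \eqref{heat}, \eqref{step1} and the Cauchy-Schwarz inequality this gives
\begin{equation}
\|U^i\|^2\leq C\frac{\alpha(t)}t,\qquad t^2\|\nabla_\Sigma V\|^2\leq C\frac{\alpha(t)}t+C.
\label{UV}
\end{equation}
Expand the components of $b$ in eigenfunctions of $-\Delta_\Sigma$, as $b=\sum_\mu b_\mu$ with $-\Delta_\Sigma b_\mu=\mu b_\mu$. Split the sum at $\mu=1/t$. In the low frequencies we integrate $\dv_\Sigma U^i$ by parts, and in the high frequencies we use the bound on $\nabla_\Sigma V$. By \eqref{UV},
\[
\Big|\int_\Sigma b\cdot V\Big|\leq\sum_{\mu\leq1/t}\mu\|b_\mu\|^2+\frac1{t^2}\sum_{\mu>1/t}\frac{\|b_\mu\|^2}\mu+C\Big(\frac{\alpha(t)}t+t^{-1/2}+1\Big).
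\]
The integral over $t\in(0,\infty)$ of each of the two sums is at most $\|b\|^2\leq C$. This completes the proof.
\end{proof}

\subsection{A functional with nonnegative stress}

On $\R^N$ we use the norm $\|p\|=\max_i|p_i|$. Let $L=1+\max\sigma_{ij}$ and
\[
\phi:\R^m\to\mathcal Q:=[-1,L]^N,\qquad\phi_i(p)=\min\{d(p,a_i),L\}.
\]
Then $\|\phi(p)-\phi(q)\|\leq d(p,q)$, with equality for $p,q\in A$. We identify $a_i$ with $\phi(a_i)$, and for $v\in\mathcal Q$ we set $\delta(v)=\min_i\|v-a_i\|$.

Fix $\kappa\in(0,\frac12]$ with $5\kappa\leq\min_{i\neq j}\sigma_{ij}$, and so small that
\begin{equation}
\|a-a'+2z\|+\|a-a'\|=2\|a-a'+z\|,\qquad a,a'\in A,\ \|z\|\leq2\kappa.
\label{affine}
\end{equation}
This is possible because, for a polyhedral norm, $z\mapsto\|p+z\|-\|p\|$ is positively homogeneous near $z=0$. Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $0$ on $[0,2\kappa]$ and to $1$ on $[3\kappa,\infty)$. Fix also a measurable map $P_*:\Omega\to A$. No constant below depends on $P_*$.

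For $\psi,s\geq0$ define
\begin{equation}
h(\psi,s)=\max_{0\leq\theta\leq1}\Big(\theta s+\frac{1-\theta^2}2\psi\Big)=\begin{cases}\dfrac{\psi^2+s^2}{2\psi},&s<\psi,\\ s,&s\geq\psi.\end{cases}
\label{h}
\end{equation}
This function is nondecreasing in each variable, homogeneous of degree one, and satisfies $h\geq\max\{s,\psi/2\}$. For $\psi>0$ it is $C^1$, and
\begin{equation}
h-s\,h_s=\psi\,h_\psi=\frac{(\psi^2-s^2)^+}{2\psi}\geq0.
\label{euler}
\end{equation}
The sign in \eqref{euler} is our substitute for Modica's inequality.

Let $\varrho$ be the signed distance from $\partial\Omega$, positive outside $\Omega$. In a fixed collar of $\partial\Omega$ let $\pi$ be the nearest point projection and $\hat g=g\circ\pi$. Maps $v\in BV(\Omega;\mathcal Q)$ are extended by $\hat g$ to the outer part of the collar. We set $|\nabla v|=\max_i|\nabla v_i|$, and we let $|D^sv|$ be the least upper bound of the singular measures $|D^sv_i|$.

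A \emph{potential} is a bounded lower semicontinuous function $\psi:\mathcal Q\to[0,\infty)$ that vanishes on $A$. For a potential $\psi$ we define
\[
e_v=h(\psi(v),|\nabla v|)\,dx+|D^sv|,\qquad G_\psi(v)=e_v(\bar\Omega)+\Lambda\int_\Omega\chi(\|v-P_*\|)\,dx.
\]
Note that $e_v(\bar\Omega)$ includes the boundary term $\int_{\partial\Omega}\|v-g\|\,d\Ha^{n-1}$. For a partition,
\begin{equation}
G_\psi(P)=E(P)+\Lambda|\{P\neq P_*\}|=:G_\infty(P).
\label{Ginfty}
\end{equation}
By \eqref{h}, $e_v$ is the least upper bound of the measures $\theta|Dv_i|+\frac{1-\theta^2}2\psi(v)\,dx$. On open sets each of these is lower semicontinuous with respect to $L^1$ convergence, and the contribution of the outer collar is fixed. So $G_\psi$ is lower semicontinuous and has a minimizer. Testing with $v\equiv a_1$ gives
\begin{equation}
\min G_\psi\leq\min G_\infty\leq G_\infty(a_1)\leq C_0,
\label{C0}
\end{equation}
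with $C_0$ independent of $\psi$.

\begin{lemma}
\label{stress}
Let $v$ minimize $G_\psi$ and let $e=e_v\res\bar\Omega$. There is a measure $B$ such that $(e,B)$ satisfies the hypotheses of Lemma \ref{quadratic}, with $K$ independent of $\psi$ and with
\[
\xi=\frac{(\psi(v)^2-|\nabla v|^2)^+}{2\psi(v)}\,dx\qquad(\xi=0\text{ where }\psi(v)=0).
\]
If instead $v$ minimizes $E$ among partitions, the same holds with $\xi=0$ and $B=\nu\otimes\nu\,e$, where $\nu$ is the normal to the jump set.
\end{lemma}

\begin{proof}
1. Let $X\in C_c^\infty(\R^n;\R^n)$ and put
\[
[X]=\int|X|\,d(e+\Ha^{n-1}\res\partial\Omega)+\sum_j\int_{\Gamma_j}|\Pi_jX|.
\]
Let $\vartheta=\zeta(\varrho)X\cdot\nabla\varrho$, where $\zeta$ is a fixed cut-off supported in the collar with $\zeta(0)=1$. The field $X-\vartheta\nabla\varrho$ is tangent to $\partial\Omega$, so its flow $\Theta_t$ preserves $\Omega$. The map $\Psi_t=\mathrm{id}+t\vartheta\nabla\varrho$ moves points along the normal lines, so it preserves $\hat g$. The composition $\Phi_t=\Psi_t\circ\Theta_t$ equals $\mathrm{id}+tX+\mathrm o(t)$ in $C^1$.

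For small $t>0$, let $v'$ be $v\circ\Theta_t^{-1}$ in $\Omega$ and $\hat g$ outside. Let $v''=v'\circ\Psi_t^{-1}$. Our competitor $w$ is $v''$ in $\Omega$ and $\hat g$ outside.

2. Let $\lambda_X$ be the smallest eigenvalue of the symmetric part of $\nabla X$. The operator norm of $(\nabla\Phi_t)^{-1}$ is $1-t\lambda_X+\mathrm o(t)$, and $\det\nabla\Phi_t=1+t\dv X+\mathrm o(t)$. By \eqref{euler}, $e-\xi=|\nabla v|\,h_s\,dx+|D^sv|$ on $\bar\Omega$. So a change of variables gives
\[
e_{v\circ\Phi_t^{-1}}(\Phi_t(\bar\Omega))\leq e(\bar\Omega)+t\int\dv X\,de-t\int\lambda_X\,d(e-\xi)+\mathrm o(t).
\]
On $\Phi_t(\bar\Omega)=\Psi_t(\bar\Omega)$, the measures $e_{v''}$ and $e_{v\circ\Phi_t^{-1}}$ differ only through the outer traces. The difference of their masses is at most
\[
C\int_{\partial\Omega}\|g\circ\Theta_t^{-1}-g\|\,d\Ha^{n-1}\leq Ct[X]+\mathrm o(t),
\]
since to first order only the component of $X$ normal to $\Gamma$ moves $g$.

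3. Outside $\Psi_t(\bar\Omega)$ we have $v''=\hat g$. The part of the jump set of $\hat g$ that is drawn into $\bar\Omega$ has area at most $t\sum_j\int_{\Gamma_j}|\vartheta|+\mathrm o(t)$. So
\[
e_{v''}(\bar\Omega\setminus\Psi_t(\bar\Omega))\leq Ct[X]+\mathrm o(t).
\]
The set $O=\Psi_t(\bar\Omega)\setminus\bar\Omega$ has volume at most $t[X]+\mathrm o(t)$. We integrate along the outer normal lines, on which $\hat g$ is constant and the Jacobian is $1+\mathrm O(\varrho)$. For the outer trace of $v''$ this gives
\[
\int_{\partial\Omega}\|(v'')^{\rm out}-g\|\,d\Ha^{n-1}\leq e_{v''}(O)+C|O|.
\]
By the triangle inequality on $\partial\Omega$ it follows that
\[
e_w(\bar\Omega)\leq e_{v''}(\bar\Omega\cup O)+C|O|\leq e_{v''}(\Psi_t(\bar\Omega))+Ct[X]+\mathrm o(t).
\]
Finally $\|w-v\|_{L^1(\Omega)}\leq Ct[X]+\mathrm o(t)$, which controls the term with $\Lambda$. From $G_\psi(v)\leq G_\psi(w)$ we conclude that
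\begin{equation}
0\leq\int\dv X\,de-\int\lambda_X\,d(e-\xi)+K[X]\qquad\text{for all }X.
\label{onesided}
\end{equation}

4. Consider the distributions
\[
X\mapsto\int\dv X\,de-\int\nabla X:dB+\int X\cdot df,
\]
where $B\geq0$ is symmetric with $\tr B=e-\xi$, and $f$ is as in Lemma \ref{quadratic}. They form a convex, weak$^*$ compact set. For a given $X$, the maximum over this set is the right side of \eqref{onesided}. By the Hahn-Banach theorem the set contains $0$, and this is \eqref{balance}. The bound on the mass of $e$ is \eqref{C0}.

If $v$ is a partition, so is $w$. The exact first variation of area then replaces $\lambda_X$ by $\nu\cdot\nabla X\nu$, and we apply the Hahn-Banach theorem to $f$ alone.
\end{proof}

\begin{lemma}
\label{L2}
There is a constant $C_1$, independent of the potential $\psi$, such that every minimizer $v$ of $G_\psi$ satisfies
\[
\int_\Omega\big(\psi(v)^2-|\nabla v|^2\big)^+dx\leq C_1.
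\]
\end{lemma}

\begin{proof}
Since $B_t\geq0$, we have $|B_t|\leq\tr B_t=e_t-\xi_t$. Hence $e_t^2-|B_t|^2\geq e_t\xi_t$, and Lemmas \ref{quadratic} and \ref{stress} give $\int e_t\xi_t\,dx\leq C$. As $t\to0$, $e_t$ and $\xi_t$ converge a.e. to the densities of the absolutely continuous parts. The density of $e$ is at least $\psi(v)/2$. The claim follows from Fatou's lemma.
\end{proof}

\section{The Lower Bound}

\subsection{The model potential}

For $\eps>0$ set
\[
\psi^\eps=\frac{\delta^\gamma}\eps,\qquad I(\eps)=\min G_{\psi^\eps},\qquad I_0=\min G_\infty.
\]

\begin{proposition}
\label{model}
There is a constant $C$ such that $0\leq I_0-I(\eps)\leq C\eps$ for all $\eps>0$.
\end{proposition}

\begin{proof}
1. \emph{We make the transitions sharp away from the wells.} For $\lambda\geq0$ consider the potential
\[
\psi_\lambda=\psi^\eps+\lambda\mathbf 1_{\{\delta>\kappa\}}.
\]
Let $v_\lambda$ minimize $G_{\psi_\lambda}$ and let $i(\lambda)$ be the minimum. Since $0\leq h_\psi\leq\frac12$, the function $i$ is nondecreasing and Lipschitz. On $\{\delta>\kappa\}$ we have $\psi_\lambda\geq\lambda+\kappa^\gamma/\eps$. We use $v_\lambda$ as a competitor for nearby values of $\lambda$. By \eqref{euler} and Lemma \ref{L2}, for a.e. $\lambda$,
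\[
i'(\lambda)\leq\int_{\{\delta(v_\lambda)>\kappa\}}\frac{(\psi_\lambda(v_\lambda)^2-|\nabla v_\lambda|^2)^+}{2\psi_\lambda(v_\lambda)^2}\,dx\leq\frac{C_1}{(\lambda+\kappa^\gamma/\eps)^2}.
\]
Integrating, $i(\lambda)\leq I(\eps)+C_2\eps$ for all $\lambda$, where $C_2=C_1\kappa^{-\gamma}$.

By \eqref{C0} the maps $v_\lambda$ are bounded in $BV$, and $|\{\delta(v_\lambda)>\kappa\}|\leq2C_0/\lambda$. Along a sequence $\lambda\to\infty$ they converge in $L^1$ to a map $v$ with
\begin{equation}
\delta(v)\leq\kappa\quad\text{a.e.},\qquad G_{\psi^\eps}(v)\leq I(\eps)+C_2\eps.
\label{sharpcore}
\end{equation}

2. \emph{We double the tails.} Write $v=P+w$, where $P(x)\in A$ and $\|w\|\leq\kappa$. On the range of $v$, the nearest well is a Lipschitz function of the point. So $P$ is a partition and $w\in BV$. Outside $\Omega$ we have $P=\hat g$ and $w=0$. Set
\[
\tilde v=P+2w,\qquad\tilde\eps=2^{\gamma-1}\eps.
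\]
Then $\tilde v$ takes values in $\mathcal Q$, and we claim that
\begin{equation}
G_{\psi^{\tilde\eps}}(\tilde v)+G_\infty(P)=2G_{\psi^\eps}(v).
\label{doubling}
\end{equation}
We check this term by term.

We have $\delta(\tilde v)=2\delta(v)$, so $\psi^{\tilde\eps}(\tilde v)=2\psi^\eps(v)$. Outside $J_P\cup\partial\Omega$ the measure $DP$ vanishes, so $D\tilde v=2Dv$ there. By the homogeneity of $h$, the energy of $\tilde v$ on this set is twice that of $v$, while $P$ contributes nothing.

On the rectifiable set $J_P\cup\partial\Omega$ the energy is the integral of the norm of the jump. There the identity is \eqref{affine}, with $a=P^+$, $a'=P^-$ and $z=w^+-w^-$.

Finally, the choice of $\chi$ gives $\chi(\|\tilde v-P_*\|)=\chi(\|v-P_*\|)=\mathbf 1_{\{P\neq P_*\}}$. This proves \eqref{doubling}.

3. Let $\Delta(\eps)=I_0-I(\eps)$. By \eqref{C0}, $0\leq\Delta\leq C_0$. From \eqref{sharpcore} and \eqref{doubling} we have $I(\tilde\eps)+I_0\leq2I(\eps)+2C_2\eps$, that is,
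\[
\Delta(\eps)\leq C_2\eps+\tfrac12\Delta(2^{\gamma-1}\eps),\qquad\eps>0.
\]
Iterating and using $\gamma<2$, we obtain $\Delta(\eps)\leq C_2\eps\sum_{k\geq0}2^{(\gamma-2)k}=C\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[\unskip\nopunct]
1. Denote by $\mathcal D(u)$ the third term on the left of \eqref{LB}. Clearly $\mathcal D(u)\leq\frac14J^\eps_\Omega(u)$. If $J^\eps_\Omega(u)\geq2C_0$, then $P\equiv a_1$ satisfies \eqref{LB}. So we assume $J^\eps_\Omega(u)\leq2C_0$, and we take $P_*=P_u$.

2. Let $v=\phi(u)$, $s_0=\sqrt{2W(u)}\,|\nabla u|$ and $\psi_0=2W(u)/\eps$. By the definition of $d$, we have $v\in W^{1,1}$ and $|\nabla v|\leq s_0$. Where $\psi_0>0$, the energy density of $u$ equals $(\psi_0^2+s_0^2)/2\psi_0$, and
\[
h(\psi_0/2,s_0)+\frac{(s_0-\psi_0)^2}{8\psi_0}\leq\frac{\psi_0^2+s_0^2}{2\psi_0}.
\]
Indeed, the right side exceeds $h(\psi_0/2,s_0)$ by $(s_0-\psi_0)^2/2\psi_0$ if $s_0\geq\psi_0/2$, and by at least $\psi_0/8$ otherwise. Thus
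\begin{equation}
h\Big(\frac{W(u)}\eps,|\nabla v|\Big)+\frac1{8\eps}\Big(\eps|\nabla u|-\sqrt{2W(u)}\Big)^2\leq\frac\eps2|\nabla u|^2+\frac1\eps W(u).
\label{below}
\end{equation}
This is also true where $W(u)=0$.

3. We have $\delta(v)\leq L\min\{1,d(u,A)\}$. So $\mathbf h_1$ gives $\psi^{\eps'}(v)\leq W(u)/\eps$, where $\eps'=L^\gamma\eps/c_0$. On $\partial\Omega$ we have $\|v-g\|\leq d(u,g)$. The function $\chi(\|v-P_u\|)$ vanishes where $d(u,A)\leq2\kappa$. By $\mathbf h_1$, the remaining set has measure at most $C\eps J^\eps_\Omega(u)\leq C\eps$. Integrating \eqref{below}, we get
\[
I(\eps')+\mathcal D(u)\leq G_{\psi^{\eps'}}(v)+\mathcal D(u)\leq J^\eps_\Omega(u)+\int_{\partial\Omega}d(u,g)\,d\Ha^{n-1}+C\eps.
\]
By Proposition \ref{model} and \eqref{Ginfty}, any minimizer $P$ of $G_\infty$ satisfies \eqref{LB}.
\end{proof}

\subsection{The order $\eps$ is optimal}\label{sec-opt}

Let $n=m=2$, let $\Omega$ be the unit disk, and let $g=(\operatorname{sign}x_1,\operatorname{sign}x_2)$. Set
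\[
W_0(s)=\tfrac12(1-s^2)^2,\qquad W(p)=W_0(p_1)+W_0(p_2)-\theta(p_1)\theta(p_2).
\]
Here $0\leq\theta\in C_c^\infty(-\frac12,\frac12)$ is not identically zero, and is so small that $\theta(s)\theta(s')\leq\frac12\min\{W_0(s),W_0(s')\}$.

The wells are $(\pm1,\pm1)$. Since $W\geq\max_kW_0(p_k)$, adjacent wells are at distance $\sigma=\frac43$. Since $W\geq\frac12\sum_kW_0(p_k)$, opposite wells are at distance at least $\sqrt2\,\sigma$. Hence $d(a,a')\geq\frac\sigma2|a-a'|$ on $A$. The divergence theorem gives, for every partition,
\[
E(P)\geq\frac\sigma2\int_{\partial\Omega}g\cdot\nu\,d\Ha^1=4\sigma.
\]
The cross attains this value, so $\min E=4\sigma$. This is a paired calibration \cite{LM}, as used for the cross in \cite{AFG}.

Let $u=(\tanh\frac{x_1}\eps,\tanh\frac{x_2}\eps)$. Its trace $g_\eps$ satisfies $\int_{\partial\Omega}d(g_\eps,g)\,d\Ha^1\leq K\eps$, and for small $\eps$
\[
J^\eps_\Omega(u)\leq\min E-\eps\Big(\int_\R\theta(\tanh s)\,ds\Big)^2.
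\]
So \eqref{LB-min} is sharp, and the loss here is caused by the interior junction.

\section{The structure of minimizers}

In this section we assume $\mathbf h_2$ and $\mathbf h_3$. Then $\mathbf h_1$ holds by Lemma \ref{lem-W}, and $\int_{\partial\Omega}d(g_\eps,g)\,d\Ha^{n-1}\leq C\eps$. So the lower bound in \eqref{rate} follows from Theorem \ref{main}.

\subsection{The Upper Bound}

Lemma \ref{quadratic} also shows that a minimal partition is nearly flat in most small cubes. This is enough to build a test map.

\begin{proposition}
\label{upper}
For small $\eps$ there is a map $v$ with $v=g_\eps$ on $\partial\Omega$ and $J^\eps_\Omega(v)\leq\min E+C(\eps|\ln\eps|)^{1/4}$.
\end{proposition}

\begin{proof}
1. \emph{Profiles.} Suppose $\sigma_{ij}<\sigma_{ik}+\sigma_{kj}$ for all $k\neq i,j$. Then $a_i$ and $a_j$ are joined by a solution of $U''=W_u(U)$ with action $\sigma_{ij}$, see \cite{MS}. By nondegeneracy it converges exponentially to the wells. Any other pair can be split at a third well, repeatedly, into a chain of such pairs with the same total surface tension.

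We truncate these orbits and place them side by side. With $\ell=C\eps|\ln\eps|$, we obtain for all $a\neq a'$ a map $U_{aa'}$ that equals $a$ on $(-\infty,-\ell]$ and $a'$ on $[\ell,\infty)$, and satisfies
\[
|U_{aa'}|+\eps|U_{aa'}'|\leq C,\qquad J^\eps_\R(U_{aa'})\leq d(a,a')+\eps.
\]
Set $R=\ell^{1/2}$ and $r=R^{3/2}$, so that $\ell/r=r/R=\sqrt R=\ell^{1/4}$.

2. \emph{Directions.} Let $P\in\mathcal M$ be extended by $\hat g$. Let $\mu=e_P\res\bar\Omega$ and $\hat\mu=e_P\res\{\varrho<10\sqrt nR\}$. The mass of $\hat\mu-\mu$ is $\mathrm O(R)$. Take a grid of cubes of side $R$, and keep the cubes $q$ that meet $\{\varrho<2R\}$. Translating the grid, we may assume that the $10\sqrt n\,r$-neighborhood $Z$ of their faces satisfies $\hat\mu(Z)\leq Cr/R$.

Let $3q$ be the concentric cube of side $3R$, and set
\[
p_q=\int_{3q}\int_{3q}\big(1-(\nu_x\cdot\nu_y)^2\big)\,d\mu(x)\,d\mu(y).
\]
Lemmas \ref{stress} and \ref{quadratic}, with $t=R^2$, give $\sum_qp_q\leq CR^n$. If $\mu(3q)>0$, there is a unit vector $n_q$ with $\int_{3q}(1-(\nu\cdot n_q)^2)\,d\mu\leq p_q/\mu(3q)$. Otherwise we choose $n_q$ arbitrarily. If $\nu^q$ is the part of $\nu$ orthogonal to $n_q$, then $\int_{3q}|\nu^q|\,d\mu\leq\sqrt{p_q}$.

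In $\Omega$ the measure $\mu$ is the weight of a stationary varifold with density at least $\min_{i\neq j}\sigma_{ij}$. By the monotonicity formula \cite{All}, and since $\partial\Omega$ is smooth, at most $CR^{1-n}$ cubes have $\mu(3q)>0$. The Cauchy-Schwarz inequality now gives
\begin{equation}
\sum_q\int_{3q}|\nu^q|\,d\hat\mu\leq C\sqrt R.
\label{tilt}
\end{equation}

3. \emph{A cubical partition.} Cover each $q$ by a lattice of cells of side $r$ with one axis along $n_q$. Translate these lattices uniformly at random and independently. In $q$, let $P^r$ take on each cell the value of $P$ at the center of the cell. Call a face \emph{regular} if it is orthogonal to $n_q$ and both adjacent cells lie in $q$.

For a unit vector $\mathbf e$, slicing gives
\[
\frac1r\int d(P(y),P(y+r\mathbf e))\,dy\leq\int|\nu\cdot\mathbf e|\,d\hat\mu,
\]
where $y$ ranges over any set and the integral on the right is over the region swept by the corresponding segments. So the expected weighted area of the regular faces is at most $\sum_q\hat\mu(q)\leq E(P)+CR$.

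We estimate the expected area of the rest of $J_{P^r}$. The faces parallel to $n_q$ contribute at most $C\sqrt R$, by \eqref{tilt}. The other faces that are not regular contribute at most $C\hat\mu(Z)$. The jumps across the boundaries $\partial q$ also contribute at most $C\hat\mu(Z)$, by the Poincar\'e inequality on balls of radius $\sqrt n\,r$. The total is $\mathrm O(\sqrt R)$.

4. \emph{The test map.} Let $v^0$ be a mollification of $P^r$ at scale $\eps$. By the Poincar\'e inequality, its energy in a set is at most $C$ times the area of $J_{P^r}$ in the $\eps$-neighborhood of that set.

Consider a regular face between values $a\neq a'$, and the box of half-height $\ell$ over it. At distance more than $2\eps$ from the lateral boundary of the box, replace $v^0$ by $U_{aa'}$ as a function of the height. At distance between $\eps$ and $2\eps$, interpolate linearly between $v^0$ and $U_{aa'}$. Both maps equal $a$ at the bottom and $a'$ at the top of this region. The energy in the box is at most $(d(a,a')+C\ell/r)r^{n-1}$.

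By Step 3, for some choice of the translations the resulting map $v^1$ satisfies
\[
|v^1|+\eps|\nabla v^1|\leq C,\qquad J^\eps_{\{\varrho<R\}}(v^1)\leq E(P)+C\sqrt R.
\]

5. \emph{The boundary condition.} Let $T:\Omega\to\{\varrho<R\}$ be a diffeomorphism along the normal lines with $\nabla T=I+\mathrm O(R)$. Composing $v^1$ with $T$ changes the energy by $\mathrm O(R)$. In the collar $\{-\eps<\varrho<0\}$ interpolate linearly between $v^1\circ T$ and $g_\eps\circ\pi$. There both maps equal $\hat g$, except within distance $CR$ of $\Gamma$. The exceptional part of the collar has volume $\mathrm O(\eps R)$, so the interpolation costs $\mathrm O(R)$. This gives $v$.
\end{proof}

\subsection{The pointwise estimate}

We use the vector version \cite{AFd}, \cite[Theorem 5.2]{AFS} of the Caffarelli-C\'ordoba density estimate \cite{CC}, in the following form. Let $u$ be a bounded minimizer of $J^\eps$ in $B_r(x)$, $r\geq\eps$, let $a\in A$, and let $\lambda>0$ be small. If the set $\{|u-a|>\lambda\}$ has measure at least $c\,\eps^n$ in $B_\eps(x)$, then it has measure at least $c'r^n$ in $B_r(x)$, where $c'>0$ does not depend on $r$ and $\eps$.

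\begin{proof}[Proof of Theorem \ref{structure}]
1. The bounds \eqref{rate} follow from Theorem \ref{main} and Proposition \ref{upper}. Write $u=u_\eps$. By $\mathbf h_3$ and the maximum principle, $|u|\leq M$. By interior elliptic estimates, $|\nabla u|\leq C/\eps$ at distance at least $\eps$ from $\partial\Omega$.

Theorem \ref{main} with $\Lambda=1$ gives a partition $P$ with
\[
E(P)+|\{P\neq P_u\}|\leq\min E+C\delta_\eps.
\]
Hence there is $P_0\in\mathcal M$ with $|\{P_0\neq P_u\}|\leq C\kappa_\eps$. Fix a small $\lambda>0$. Where $|u-P_0|>\lambda$, either $P_u\neq P_0$ or $\dist(u,A)>\lambda$. The second set has measure $\mathrm O(\eps)$ by the energy bound. So
\begin{equation}
|\{|u-P_0|>\lambda\}|\leq C\kappa_\eps.
\label{small}
\end{equation}

2. Let $r=C_3\kappa_\eps^{1/n}\geq2\eps$, and suppose that $\dist(x,J_{P_0}\cup\partial\Omega)\geq r$. Then $P_0$ equals a constant $a$ in $B_r(x)$. If $|u(x)-a|>2\lambda$, the gradient bound and the density estimate give $|\{|u-a|>\lambda\}\cap B_r(x)|\geq c'r^n$. For large $C_3$ this contradicts \eqref{small}. Thus $|u(x)-P_0(x)|\leq2\lambda$ at all such points.

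3. Let $\rho=\dist(x,J_{P_0}\cup\partial\Omega)-r>0$. By Step 2, $|u-a|\leq2\lambda$ in $B_\rho(x)$. Since $\lambda$ is small and $a$ is nondegenerate, $\eps^2\Delta|u-a|^2\geq c|u-a|^2$ in this ball. Comparison with a radial solution yields $|u(x)-a|\leq Ce^{-k\rho/\eps}$. For $\rho\leq0$, \eqref{pointwise} follows from $|u|\leq M$. The proof is complete.
\end{proof}

\end{document}
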